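\documentclass[letterpaper,10pt]{article}
\usepackage[left=1in,right=1in,top=1.5in,bottom=1.5in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\DF}{\mathrm{DF}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Poly}{\mathrm{Poly}}
\newcommand{\we}{\simeq}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
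\newtheorem{remark}[theorem]{Remark}

\title{Periodic cyclic homology, derived de Rham cohomology,\\ and the bar construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Antieau's theorem that the negative and periodic cyclic
homology of a scheme carry complete multiplicative filtrations whose graded pieces
are Hodge-completed derived de Rham complexes. The filtration on $\HC^-$ comes from
truncating, term by term, the cosimplicial object that computes homotopy fixed
points. The filtration on $\HP$ is obtained from it by inverting one element.

\paragraph{Mathematics Subject Classification 2020.} 13D03, 14F40.
\end{abstract}

\section{Introduction}

The periodic cyclic homology of a smooth algebra in characteristic zero is a product
of shifted de Rham complexes \cite[5.1.12]{loday}. For quasisyntomic algebras, Bhatt,
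Morrow, and Scholze showed that after $p$-completion this decomposition has a
substitute in the form of a filtration \cite[Theorem~1.17]{bms}. Antieau then
constructed such a filtration for all algebras, without $p$-completing.

His proof applies the Beilinson $t$-structure to the Hochschild--Kostant--Rosenberg
(HKR) filtration, and then forms a Kan extension in bicomplete bifiltered complexes.
Bhatt and Lurie \cite[Section~6.3]{bl} apply the same $t$-structure to the cellular
Tate filtration. Raksit \cite{raksit} and Moulinos--Robalo--To\"en \cite{mrt} instead
develop a theory of actions of a filtered circle, and in the quasi-lci case there is
also the even filtration of Hahn--Raksit--Wilson \cite{hrw}. Annala and
Pstr\k{a}gowski \cite{ap} compare the constructions of Antieau, Bhatt--Lurie, and
Raksit. The purpose of this note is to prove the theorem using only the ordinary
truncations of chain complexes.

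\begin{theorem}[{Antieau \cite[Theorem~1.1]{antieau}}]\label{thm:intro}
Let $X$ be a quasi-compact quasi-separated scheme over a commutative ring $k$. Then
$\HC^-(X/k)$ and $\HP(X/k)$ carry decreasing $\ZZ$-indexed filtrations $\F^\star$
which are complete, multiplicative, and functorial in $X$, and for which the
following hold.
\begin{enumerate}
\item[{\rm (a)}] Naturally in $X$,
\begin{align*}
\gr^n\HC^-(X/k)&\we\RG(X,\widehat{\rL\Omega}^{\geq n}_{-/k})[2n],\\
\gr^n\HP(X/k)&\we\RG(X,\widehat{\rL\Omega}_{-/k})[2n].
\end{align*}
Here $\widehat{\rL\Omega}^{\geq\star}_{-/k}$ is the Hodge filtration on the
Hodge-completed derived de Rham complex.
\item[{\rm (b)}] The objects $\F^n\HC^-(X/k)$ and $\F^n\HP(X/k)$ have compatible
decreasing filtrations of their own, which become the Hodge filtrations on the
graded pieces in {\rm (a)}.
\item[{\rm (c)}] Both filtrations $\F^\star$ are exhaustive if $X/k$ is quasi-lci,
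that is, if $\rL_{X/k}$ has Tor-amplitude in $[0,1]$.
\end{enumerate}
\end{theorem}

By descent, the essential case is that of a $k$-algebra $R$. The bar construction
writes the homotopy fixed points $M^{hS^1}$ as the totalization of
$[m]\mapsto M^{(S^1)^m}$. We set
\begin{equation}\label{eq:formula}
\F^n\HC^-(R/k)=\Tot\Bigl(\colim_{P\to R}\,
\tau_{\geq n}\bigl(\HH(P/k)^{(S^1)^\bullet}\bigr)\Bigr),
\qquad
\F^\star\HP=(\F^\star\HC^-)[t^{-1}],
\end{equation}
where $P$ runs over finitely generated polynomial $k$-algebras and $t$ lifts a
generator of $\rH^2(BS^1;k)$. Each operation in \eqref{eq:formula} is lax symmetric
monoidal, so the filtrations are multiplicative. The colimit is taken inside the
totalization, so the first filtration is complete as it stands. The graded pieces
and the action of $t$ on them are found by a single calculation with the bar complex
of $k[\epsilon]/(\epsilon^2)$ (Lemma~\ref{lem:bar}). Thus the construction needs no
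$t$-structure on filtered complexes, no auxiliary filtration or completed Kan
extension, and no filtered circle or filtered Tate construction.

\begin{remark}
Several of the ideas used here come from earlier work.
\begin{enumerate}
\item[(i)] Totalizing termwise Whitehead towers is Levine's cosimplicial form
\cite[Section~6]{levine} of Deligne's d\'ecalage \cite{deligne}.
Gheorghe--Isaksen--Krause--Ricka \cite{gikr} use it to produce multiplicative
filtrations. The Beilinson Whitehead tower is another form of d\'ecalage
\cite{antieau-dec}, so the proofs closest to this one are those of \cite{antieau}
and \cite{bl}. Formula \eqref{eq:formula} is also close in spirit to the filtered
fixed points of \cite{raksit,mrt}.
\item[(ii)] Deriving from polynomial algebras, and proving (c) by bounding the
homology of a cofiber from above, are taken from \cite{antieau}. Inverting a class
in filtered homotopy appears, for the cellular Tate filtration, in an argument of
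Lurie recorded in \cite{ap}.
\end{enumerate}
Our contribution is the direct deduction of the whole theorem from
\eqref{eq:formula}.
\end{remark}

\paragraph{Outline.} Section~\ref{sec:background} lists the standard facts that we
use. Section~\ref{sec:smooth} contains the calculation and its meaning for smooth
algebras. The theorem is proved in Section~\ref{sec:general}.

\paragraph{Conventions and notation.} Algebras are commutative. We write $\D(k)$ for
the derived $\infty$-category of $k$, graded homologically, and
$\D(k)^{BS^1}=\Fun(BS^1,\D(k))$. Limits, colimits, tensor products, and Hochschild
homology are derived. A cochain complex $K$ is regarded as an object of $\D(k)$ with
$K^i$ in degree $-i$. Its naive truncations are written $K^{\geq a}$ and
$K^{[a,b]}=K^{\geq a}/K^{\geq b+1}$.

\section{Background on filtrations}\label{sec:background}

\paragraph{Filtrations.}
Let $\DF(k)=\Fun(\ZZ^{\mathrm{op}},\D(k))$, with the Day convolution product. A
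{\bf filtration} on $Y\in\D(k)$ is an object $\F^\star\in\DF(k)$ with a map
$\colim_n\F^n\to Y$. It is {\bf exhaustive} if this map is an equivalence and
{\bf complete} if $\lim_n\F^n\we0$. It is {\bf multiplicative} if $\F^\star$ is an
$\mathbb{E}_\infty$-algebra and the map is one of $\mathbb{E}_\infty$-algebras. We put
$\gr^n=\F^n/\F^{n+1}$. If each $\F^n$ is $n$-connective, then $\F^\star$ is complete,
by the Milnor sequence.

The Whitehead tower $\tau_{\geq\star}\colon\D(k)\to\DF(k)$ is lax symmetric monoidal,
compatibly with the maps $\tau_{\geq n}Y\to Y$. Indeed, the filtrations with
$n$-connective $n$th term for all $n$ form a symmetric monoidal subcategory, and
$\tau_{\geq\star}$ is right adjoint to the symmetric monoidal functor $\colim$ on this
subcategory.

\paragraph{Totalizations.}
The limit of a cosimplicial object $Y^\bullet$ of $\D(k)$ is
$\Tot Y^\bullet=\lim_s\Tot_sY^\bullet$. The functor $\Tot_s$ depends only on the terms
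$Y^m$ with $m\leq s$. It is a finite limit, so it commutes with colimits. If
$Y^\bullet$ is a cosimplicial $k$-module with normalized cochain complex $N$, then the
tower $\Tot_sY^\bullet$ is naturally the tower $N^{[0,s]}$. See
\cite[Section~1.2.4]{ha} for the dual statements.

\paragraph{Derived functors.}
Let $\Poly_k$ be the category of finitely generated polynomial $k$-algebras. For a
functor $\Phi$ from $\Poly_k$ to $\D(k)$, or to diagrams in $\D(k)$, and a $k$-algebra
$R$, put
$$\rL\Phi(R)=\colim_{P\to R}\Phi(P).$$
The operation $\rL$ is exact and preserves connectivity. The indexing category has
finite coproducts and hence is sifted, so $\rL$ is symmetric monoidal. We have
$\rL\Omega^i(R)\we\Lambda^i\rL_{R/k}$, the derived exterior power, and
$\rL\HH(R)\we\HH(R/k)$ as $\mathbb{E}_\infty$-algebras with $S^1$-action
\cite[Section~2]{bms}. If $K$ is a functor from $\Poly_k$ to cochain complexes in
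nonnegative degrees, put
$$\widehat{\rL K}^{\geq n}=\lim_b\rL K^{[n,b]},\qquad
\widehat{\rL K}=\widehat{\rL K}^{\geq0}.$$
For $K=\Omega^\bullet_{-/k}$, this is the definition of $\widehat{\rL\Omega}_{-/k}$ and
its Hodge filtration.

The quasi-lci condition enters only through the following classical bound, which
goes back to Dold and Puppe \cite{dp}.

\begin{lemma}\label{lem:lci}
If $\rL_{R/k}$ has Tor-amplitude in $[0,1]$, then
$\Lambda^i\rL_{R/k}\in\D(k)_{\leq i}$ for all $i$.
\end{lemma}

\begin{proof}
Represent $\rL_{R/k}$ by a complex $V_1\to V_0$ of flat $R$-modules. The associated
simplicial module is $V_0\oplus V_1^{\oplus m}$ in degree $m$, and for each of the $m$
copies of $V_1$ there is a degeneracy whose image is the sum of all the other summands.
By flatness, $\Lambda^i\rL_{R/k}$ is computed by applying $\Lambda^i$ termwise
\cite[I.4.2.2]{illusie}. If $m>i$, a wedge of $i$ elements, each lying in one summand,
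misses some copy of $V_1$ and so is degenerate. Hence the normalized complex vanishes
above degree $i$.
\end{proof}

\paragraph{Circle actions.}
The space $BS^1$ is the colimit of the bar construction $[m]\mapsto(S^1)^m$. For
$M\in\D(k)^{BS^1}$, let $C^m(M)$ be the limit of the restriction of $M$ along
$(S^1)^m\to BS^1$. Restrictions and limits are lax symmetric monoidal, so $C^\bullet$
is a lax symmetric monoidal functor to cosimplicial objects, and
$$\Tot C^\bullet(M)\we M^{hS^1}$$
compatibly with this structure. The zeroth vertex gives a nullhomotopy of
$(S^1)^m\to BS^1$, so $C^m(M)\we M^{(S^1)^m}$ is naturally a finite sum of shifts
$M[-i]$ with $0\leq i\leq m$. In particular, $C^m$ preserves colimits.

Let $E=k^{S^1}$ be the cochains on $S^1$, with the translation action. The cofiber of
the unit $k\to E$ has homology in one degree, so its action is trivial. This gives the
Gysin sequence
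\begin{equation}\label{eq:gysin}
k\longrightarrow E\longrightarrow k[-1]
\end{equation}
in $\D(k)^{BS^1}$. Its connecting map $k[-2]\to k$ is a class $t\in\rH^2(BS^1;k)$,
which is a generator because $E^{hS^1}\we k$. For every $M$, the canonical lax
symmetric monoidal map $M^{hS^1}\to M^{tS^1}$ induces an equivalence
\begin{equation}\label{eq:tate}
M^{hS^1}[t^{-1}]\we M^{tS^1};
\end{equation}
see \cite[Lemma~IV.4.12]{ns}. For $M=\HH(R/k)$, this is the familiar identity
$\HC^-[t^{-1}]\we\HP$.

\section{The smooth case}\label{sec:smooth}

The homology of an object $M\in\D(k)^{BS^1}$ is a graded module over
$\rH_*(S^1;k)=k[\epsilon]$, where $|\epsilon|=1$ and $\epsilon^2=0$. Write $B$ for the
action of $\epsilon$. Let $K(M)$ be the cochain complex with $K(M)^i=\rH_i(M)$ and
differential $B$.

\begin{lemma}\label{lem:bar}
Let $M\in\D(k)^{BS^1}$ be connective, let $K=K(M)$, and let $n\in\ZZ$. The following
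hold naturally in $M$.
\begin{enumerate}
\item[{\rm (i)}] The normalized complex of the cosimplicial module
$\rH_nC^\bullet(M)$ is isomorphic to $K^{\geq n}[n]$.
\item[{\rm (ii)}] Tensoring \eqref{eq:gysin} with $M$ gives a short exact sequence
$$0\to\rH_nC^\bullet(M)\to\rH_nC^\bullet(E\otimes M)\to\rH_{n+1}C^\bullet(M)\to0.$$
On normalized complexes it is split in each degree, and the connecting chain map
$K^{\geq n+1}[n]\to K^{\geq n}[n]$ is the inclusion.
\end{enumerate}
\end{lemma}

\begin{proof}
We first work up to signs depending only on $n$ and the cosimplicial degree $m$. For
any $M$, connective or not, the K\"unneth formula gives
$$\rH_*C^m(M)\cong\Hom_k\bigl(k[\epsilon]^{\otimes m},\rH_*(M)\bigr).$$
The codegeneracies insert the unit. The zeroth coface uses the action on $\rH_*(M)$,
the inner cofaces multiply adjacent factors, and the last coface uses the augmentation
$\epsilon\mapsto0$. A cochain is normalized if it vanishes whenever one argument is
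$1$. Evaluation at $\epsilon^{\otimes m}$ therefore identifies the normalized
$m$-cochains of degree $n$ with $\rH_{n+m}(M)$. On $\epsilon^{\otimes(m+1)}$ the inner
and last cofaces vanish, so the differential is $\pm B$. This gives (i).

The homology of $E$ has a basis $1,\lambda$ with $|\lambda|=-1$ and $B\lambda=1$. Since
$B$ acts on tensor products by the Leibniz rule,
$$\rH_i(E\otimes M)=\rH_i(M)\oplus\lambda\,\rH_{i+1}(M),\qquad
B(\lambda x)=x-\lambda Bx.$$
The first formula gives exactness in (ii), and the splitting $x\mapsto\lambda x$. The
second shows that the connecting chain map is $x\mapsto\pm x$.

It remains to remove the signs, which we do by changing the signs of the evaluation
maps. First do this for $n=0$, so that the differential is that of $K$. Then do it for
$n=\pm1,\pm2,\dots$ in turn, so that each connecting map is the inclusion. The
connecting maps are chain maps, injective for $n\geq0$ and bijective for $n<0$, so the
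differentials are then correct for every $n$.
\end{proof}

If $P$ is a smooth $k$-algebra, the HKR isomorphism
$\Omega^*_{P/k}\cong\HH_*(P/k)$ carries the de Rham differential to Connes' operator
\cite{hkr}, \cite[2.3.3 and 3.4.4]{loday}. For the appropriate orientation of $S^1$,
that operator is $B$ \cite{hoyois}. Thus there is a natural isomorphism
\begin{equation}\label{eq:hkr}
K(\HH(P/k))\cong\Omega^\bullet_{P/k}.
\end{equation}
By Lemma~\ref{lem:bar}(i), the filtration $\Tot\tau_{\geq\star}C^\bullet(\HH(P/k))$ on
$\HC^-(P/k)$ has graded pieces $\Omega^{\geq n}_{P/k}[2n]$. In what follows,
\eqref{eq:hkr} is needed only for polynomial algebras.

\section{The general case}\label{sec:general}

All objects in this section are functors of a $k$-algebra $R$, which we usually omit
from the notation.

\begin{definition}\label{def:F}
For a functor $M\colon\Poly_k\to\D(k)^{BS^1}$, let
$$\F^\star(M)=\Tot\rL\bigl(\tau_{\geq\star}C^\bullet(M)\bigr).$$
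Since $C^m$ preserves colimits, this is a filtration on
$\Tot\rL C^\bullet(M)\we(\rL M)^{hS^1}$.
\end{definition}

The functor $M\mapsto\F^\star(M)$ and its map to $(\rL M)^{hS^1}$ are lax symmetric
monoidal, because $C^\bullet$, $\tau_{\geq\star}$, $\rL$, and $\Tot$ are. In the next
three statements, $M$ takes connective values and $K$ is the functor
$P\mapsto K(M(P))$. All identifications are natural in $M$ and $R$.

\begin{theorem}\label{thm:fixed}
\begin{enumerate}
\item[{\rm (i)}] The filtration $\F^\star(M)$ is complete, and
$\gr^n\F^\star(M)\we\widehat{\rL K}^{\geq n}[2n]$.
\item[{\rm (ii)}] If $\rL K^i(R)\in\D(k)_{\leq i}$ for all $i$, then the cofiber of
$\F^n(M)\to(\rL M)^{hS^1}$ at $R$ lies in $\D(k)_{\leq2n-2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The object $\rL(\tau_{\geq n}C^m(M))$ is $n$-connective, so for fixed $m$ its limit over
$n$ vanishes. As $\Tot$ commutes with limits, $\F^\star(M)$ is complete. Since $\Tot_s$
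commutes with $\rL$, Lemma~\ref{lem:bar}(i) gives
\begin{equation}\label{eq:layer}
\Tot_s\rL\bigl(\rH_nC^\bullet(M)[n]\bigr)\we\rL K^{[n,n+s]}[2n].
\end{equation}
Taking the limit over $s$ finishes the proof of (i).

The cofiber in (ii) is $\lim_s\Tot_s\rL(\tau_{\leq n-1}C^\bullet(M))$. For $m\leq s$,
the object $C^m(M)$ is $(-s)$-connective. By \eqref{eq:layer}, the Postnikov tower
therefore gives the $s$th term of this limit a finite filtration with graded pieces
$\rL K^{[i,i+s]}[2i]$ for $-s\leq i\leq n-1$. Each $\rL K^{[i,i+s]}$ is an iterated
extension of objects $\rL K^j[-j]$, which lie in $\D(k)_{\leq0}$ by hypothesis. So the
$s$th term lies in $\D(k)_{\leq2n-2}$, and this subcategory is closed under limits.
\end{proof}

We turn to the Tate construction. Let $A=\F^\star(k)$, where $k$ is the constant functor
with trivial action. This is an $\mathbb{E}_\infty$-algebra in $\DF(k)$ which does not
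depend on $R$, and every $\F^\star(M)$ is an $A$-module.

\begin{lemma}\label{lem:t}
The class $t$ has a lift to $\rH_{-2}(\F^{-1}(k))$, also written $t$, such that
multiplication
$$t\colon\F^{\star+1}(M)[-2]\longrightarrow\F^\star(M)$$
induces on $\gr^n$ the canonical map
$\widehat{\rL K}^{\geq n+1}[2n]\to\widehat{\rL K}^{\geq n}[2n]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bar}(ii), the cofiber sequence
$C^\bullet(M)\to C^\bullet(E\otimes M)\to C^\bullet(M)[-1]$ is short exact on homology.
Hence it remains a cofiber sequence after applying $\tau_{\geq n}$. Now apply $\rL$ and
$\Tot$, and use $\tau_{\geq n}(Y[-1])\we(\tau_{\geq n+1}Y)[-1]$. We obtain a cofiber
sequence
\begin{equation}\label{eq:filteredgysin}
\F^\star(M)\longrightarrow\F^\star(E\otimes M)\longrightarrow\F^{\star+1}(M)[-1].
\end{equation}
Let $\partial_M\colon\F^{\star+1}(M)[-2]\to\F^\star(M)$ be its connecting map. By
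Lemma~\ref{lem:bar}(ii) and \eqref{eq:layer}, $\gr^n\partial_M$ is the limit over $s$ of
the canonical maps $\rL K^{[n+1,n+1+s]}[2n]\to\rL K^{[n,n+s]}[2n]$.

Put $t=\partial_k(1)$. By construction this lifts the connecting class of
\eqref{eq:gysin}. The lax monoidal structure maps the sequence
\eqref{eq:filteredgysin} for $k$, tensored with $\F^\star(M)$, to the same sequence for
$M$. On the outer terms this map is the action of $A$ and a shift of that action.
Comparing connecting maps and restricting along the unit of $A$ shows that
$\partial_M$ is multiplication by $t$.
\end{proof}

For an $A$-module $N^\star$, let $N[t^{-1}]$ be the telescope of multiplication by $t$.
Its $n$th term is
\begin{equation}\label{eq:telescope}
\colim\bigl(N^n\xrightarrow{t}N^{n-1}[2]\xrightarrow{t}N^{n-2}[4]
\xrightarrow{t}\cdots\bigr).
\end{equation}
We have $N[t^{-1}]\we N\otimes_AA[t^{-1}]$, and the bigraded homology of this module is
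that of $N$ with $t$ inverted. Taking $N=A[t^{-1}]$ shows that $A\to A[t^{-1}]$ becomes
an equivalence after tensoring over $A$ with $A[t^{-1}]$. A map from the unit with this
property is the unit of a unique $\mathbb{E}_\infty$-algebra structure
\cite[Proposition~4.8.2.9]{ha}. So $A[t^{-1}]$ is an
$\mathbb{E}_\infty$-$A$-algebra. By \eqref{eq:tate}, $\F^\star(M)[t^{-1}]$ is then a
filtration on $(\rL M)^{tS^1}$ which is lax symmetric monoidal in $M$.

\begin{corollary}\label{cor:tate}
The filtration $\F^\star(M)[t^{-1}]$ is complete, with graded pieces
$\widehat{\rL K}[2n]$. Under the hypothesis of Theorem~\ref{thm:fixed}(ii), the cofiber
of the map from its $n$th term to $(\rL M)^{tS^1}$ lies in $\D(k)_{\leq2n-2}$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:t}, the $n$th graded piece is
$\colim_r\widehat{\rL K}^{\geq n-r}[2n]$, and this system is constant with value
$\widehat{\rL K}[2n]$ for $r\geq n$. If $Q^n$ denotes the cofiber in
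Theorem~\ref{thm:fixed}(ii), the cofiber considered here is $\colim_rQ^{n-r}[2r]$. Under
the hypothesis, each term lies in $\D(k)_{\leq2n-2}$, and hence so does the colimit.

For completeness, let $Z^\star$ be the cofiber of
$t\colon\F^{\star+1}(M)[-2]\to\F^\star(M)$. It is complete, and
$\gr^nZ\we\rL K^n[n]$ is $n$-connective. So $Z^n\we\lim_bZ^n/Z^b$ is the limit of a
tower of $n$-connective objects which is eventually constant on each homology group.
It follows that $Z^n$ is $n$-connective. The $r$th map in \eqref{eq:telescope} has
cofiber $Z^{n-r}[2r]$, which is $(n+r)$-connective. The cofiber of
$\F^\star(M)\to\F^\star(M)[t^{-1}]$ therefore has $n$-connective $n$th term, so it is
complete. Since $\F^\star(M)$ is complete, so is $\F^\star(M)[t^{-1}]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
We begin with affine schemes. Write $\HH$ for the functor $\HH(-/k)$ on $\Poly_k$, and
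put
$$\F^\star\HC^-(-/k)=\F^\star(\HH),\qquad
\F^\star\HP(-/k)=\F^\star(\HH)[t^{-1}].$$
These filtrations are multiplicative because $\HH$ is an $\mathbb{E}_\infty$-algebra.
Completeness and (a) follow from Theorem~\ref{thm:fixed}, Corollary~\ref{cor:tate}, and
\eqref{eq:hkr}.

For (b), apply the same two functors to the tower $\tau_{\geq j}\HH$, $j\geq0$. This
filters $\F^n\HC^-$ and $\F^n\HP$, compatibly with the transition maps in $n$ and with
the map from $\HC^-$ to $\HP$. Since $K(\tau_{\geq j}\HH)=\Omega^{\geq j}_{-/k}$, the
$j$th steps of the induced filtrations on $\gr^n$ are
$$\widehat{\rL\Omega}^{\geq\max(n,j)}_{-/k}[2n]\qquad\text{and}\qquad
\widehat{\rL\Omega}^{\geq j}_{-/k}[2n].$$
By naturality in $M$, the transition maps in $j$ are those of the Hodge filtration.

Next we pass to general $X$. The functors $\Lambda^i\rL_{-/k}$ commute with
localization, so they are Zariski sheaves on affine $k$-schemes. Sheaves are closed
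under extensions and limits. Hence the $\widehat{\rL\Omega}^{\geq n}_{-/k}$ are sheaves,
and by completeness in $n$ so are all terms of the filtrations above. The functors
$\HC^-(-/k)$ and $\HP(-/k)$ are also sheaves \cite[Corollary~3.4]{bms}, with sections
$\HC^-(X/k)$ and $\HP(X/k)$ over $X$. We define the filtrations for $X$ by applying
$\RG(X,-)$. This functor is natural in $X$, is lax symmetric monoidal, and preserves
limits and cofibers. So completeness, multiplicativity, (a), and (b) carry over.

Finally, suppose that $X/k$ is quasi-lci. By Lemma~\ref{lem:lci}, the hypothesis of
Theorem~\ref{thm:fixed}(ii) holds on every affine open of $X$. On these opens, the
cofibers of $\F^n\HC^-\to\HC^-$ and $\F^n\HP\to\HP$ thus lie in $\D(k)_{\leq2n-2}$. The
same bound holds on $X$, because $\RG(X,-)$ is an iterated finite limit of values on
affine opens. The colimits of these cofibers as $n\to-\infty$ therefore vanish, which
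proves (c).
\end{proof}

\end{document}
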